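\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Itr}{I_{\mathrm{tr}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tres}{{}^{\otimes}\!\operatorname{res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[The Tate--Beilinson cocycle]{The Tate--Beilinson cocycle via a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B56, 17B67; Secondary 32A27}

\begin{abstract}
We give a short proof of Braunling's formula for Beilinson's residue cocycle on a cubically decomposed algebra. The spectral sequence differential defining the cocycle is inverted by one application of the Leibniz rule. The argument needs no idempotents. It also gives a formula valid on all Lie cycles.
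\end{abstract}
\maketitle

Recall that the residue of a $1$-form on a curve is an operator trace,
\[
\res f_0\,\mathrm{d}f_1=\operatorname{tr}([P,f_1]f_0),
\]
where the functions act on Laurent series by multiplication and $P$ projects onto power series \cite{Tate}, \cite{ACK}. Beilinson \cite{Bei} extended Tate's construction to dimension $n$. His input is an algebra $A$ with ideals $I_1^\pm,\dots,I_n^\pm$ and a trace $\tau$. His output is a functional on the homology of the Lie algebra $\g$ of $A$,
\[
\res_*\colon H_{n+1}(\g,k)\longrightarrow k,
\]
obtained by inverting a differential on page $n+1$ of a spectral sequence. Braunling \cite{Br} introduced a companion $\tres_*\colon H_n(\g,\g)\to k$, and the Main Theorem of his paper is an explicit formula for it. We prove this theorem in the following form. All definitions are recalled in \S\S\ref{s:frame}--\ref{s:cube}.

\begin{theorem}[Main Theorem]\label{t:main}
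Let $(A,(I_i^\pm),\tau)$ be an $n$-fold cubically decomposed algebra over a field $k$. Choose any $P_i^\pm\in I_i^\pm$ with $P_i^++P_i^-=1$, and put $P_i:=P_i^+$. Then $\tres_*$ is induced by the linear form
\begin{align*}
&\Phi(f_0\otimes f_1\wedge\dots\wedge f_n)
:=\tau\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,f_0\,[f_{\pi(1)},P_1]\cdots[f_{\pi(n)},P_n]\\
&\quad=\tau\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\sum_{\gamma\in\{\pm\}^n}\gamma_1\cdots\gamma_n\,
(P_1^{-\gamma_1}\ad(f_{\pi(1)})P_1^{\gamma_1})\cdots(P_n^{-\gamma_n}\ad(f_{\pi(n)})P_n^{\gamma_n})f_0 .
\end{align*}
In particular, the values of $\Phi$ on cycles are independent of the $P_i^\pm$. For $\alpha\in k$, the form $\alpha\Phi$ is a cocycle representing $\tres^*(\alpha)\in H^n(\g,\g^*)$.
\end{theorem}

The second expression is the one in \cite[Thm.~6]{Br}.\footnote{Numbers of statements in \cite{Br} refer to the arXiv version.} There it carries an overall sign depending on $n$, which we account for in Remark \ref{r:sign}. The $P_i$ are moreover assumed there to be pairwise commuting idempotents. We do not need this, and elements $P_i^\pm$ as above always exist.

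The same argument applies to Beilinson's functional itself. Write $\delta$ for the Chevalley--Eilenberg differential on $\bigwedge\g$, and set
\[
Q_i(f_1\wedge\dots\wedge f_q):=f_1P_i\wedge\dots\wedge f_qP_i .
\]

\begin{theorem}\label{t:wedge}
In the situation of Theorem \ref{t:main}, suppose that $\res_*$ is defined, i.e.\ that condition \eqref{e:T} below holds. This is the case for the infinite matrix algebras of \cite{Br}.
\begin{enumerate}
\item If $f_0\otimes f_1\wedge\dots\wedge f_n$ is a cycle, then
\[
\res_*(f_0\wedge\dots\wedge f_n)=\Phi(f_0\otimes f_1\wedge\dots\wedge f_n).
\]
The same holds for cycles which are sums of such tensors.
\item For every cycle $z\in\bigwedge^{n+1}\g$ we have
\[
\res_*(z)=\tau\bigl([\delta,Q_n]\cdots[\delta,Q_1]\,z\bigr).
\]
\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.~2]{Br}. Part (2) removes the restriction in that theorem to cycles coming from $H_n(\g,\g)$.

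\medskip
How does the proof differ from the known ones? To invert the differential one must find a staircase of elements in a bicomplex. In \cite[\S\S4--6]{Br} the staircase is built step by step. A contracting homotopy is assembled from two families of auxiliary operators, and is then applied alternately with $\delta$. This requires an induction that tracks omitted wedge factors and their signs, and a separate cancellation for the terms containing $[f_i,f_j]$. A later paper \cite{Br2} describes the residue by iterated connecting maps in Hochschild and cyclic homology, using excision, and compares this with Beilinson's map when there are enough local units. See \cite{BW} for the link with localization sequences.

We write down the whole staircase at once. Its component at a face of the cube is a product of $n$ operators applied to the given cycle, and the staircase equations are the Leibniz rule for that product. This is Proposition \ref{p:key}. We take only definitions from the papers above.

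The idea is borrowed from de Rham theory. There a partition of unity $\rho$ gives the Mayer--Vietoris connecting map as $\omega\mapsto\pm\,\mathrm d\rho\wedge\omega$, and gives the collating formula for the \v Cech--de Rham complex \cite[\S2, \S9]{BT}. Splitting along $1=P^++P^-$ goes back to Tate, and the first step of our staircase is, up to the side of multiplication, the map $\hat H$ of \cite[\S4]{Br}.

\subsection*{What is not here}
We do not revisit ad\`eles. Nor do we reprove the identification of the Heisenberg, Virasoro and affine extensions for $n=1$ in \cite[Thm.~1]{Br}.

\section{Basic framework}\label{s:frame}

Fix a field $k$ and an integer $n\ge1$. In products, the symbols $\pm$ stand for $\pm1$.

\begin{definition}[\cite{Bei}, \cite{Br}]
An \emph{$n$-fold cubically decomposed algebra} consists of a unital associative $k$-algebra $A$, two-sided ideals $I_i^\pm$ with $I_i^++I_i^-=A$ for $1\le i\le n$, and a linear map $\tau\colon\Itr/[\Itr,A]\to k$, where $\Itr:=\bigcap_i(I_i^+\cap I_i^-)$.
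\end{definition}

Let $\g$ be $A$ with the commutator bracket, and fix $P_i^\pm$ as in Theorem \ref{t:main}. We shall use the following structure twice.

\begin{definition}
Let $(C,\delta)$ be a chain complex of vector spaces in degrees $\ge0$, with subcomplexes $D_i^\pm$ for $1\le i\le n$. A \emph{partition of unity} is a family of degree-preserving linear maps $X_i^\pm\colon C\to C$ such that
\begin{enumerate}
\item[(a)] $X_i^+-X_i^-=1$;
\item[(b)] $X_i^+C\subseteq D_i^+$ and $X_i^-C\subseteq D_i^-$;
\item[(c)] every $X_i^\pm$ preserves each of the subcomplexes $D_j^+$, $D_j^-$.
\end{enumerate}
These maps need not commute with $\delta$ or with each other.
\end{definition}

\subsection{The tensor complex}\label{s:tensor}
Take $C_q=A\otimes\bigwedge^q\g$, which computes $H_*(\g,\g)$, with
\begin{equation}\label{e:dt}
\begin{split}
\delta(f_0\otimes f_1\wedge\dots\wedge f_q)
={}&\sum_{b=1}^q(-1)^{b-1}[f_b,f_0]\otimes f_1\wedge\cdots\widehat{f_b}\cdots\wedge f_q\\
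&-\sum_{1\le a<b\le q}(-1)^{a+b}f_0\otimes[f_a,f_b]\wedge f_1\wedge\cdots\widehat{f_a}\cdots\widehat{f_b}\cdots\wedge f_q .
\end{split}
\end{equation}
Let $D_i^\pm=I_i^\pm\otimes\bigwedge\g$. Since the $I_i^\pm$ are two-sided ideals, the maps
\[
X_i^\pm(f_0\otimes\omega):=\pm f_0P_i^\pm\otimes\omega
\]
form a partition of unity.

\subsection{The wedge complex}\label{s:wedge}
Take $C_q=\bigwedge^q\g$, which computes $H_*(\g,k)$, with
\begin{equation}\label{e:dw}
\delta(f_0\wedge\dots\wedge f_q)=\sum_{0\le a<b\le q}(-1)^{a+b}[f_a,f_b]\wedge f_0\wedge\cdots\widehat{f_a}\cdots\widehat{f_b}\cdots\wedge f_q .
\end{equation}
Let $D_i^\pm$ be $I_i^\pm\wedge\bigwedge^{q-1}\g$ in degree $q\ge1$, and $k$ in degree $0$. Put
\[
X_i^+:=Q_i,\qquad X_i^-:=Q_i-1,
\]
where $Q_i$ is the identity in degree $0$. Condition (b) holds because $fP_i\in I_i^+$ and $fP_i\equiv f$ modulo $I_i^-$. Condition (c) holds because $I_j^\pm P_i\subseteq I_j^\pm$. So this too is a partition of unity.

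\section{The cube complex}\label{s:cube}

Let $C$ and $D_i^\pm$ admit a partition of unity. Put $D_i^0:=D_i^+\cap D_i^-$, and $D^s:=\bigcap_iD_i^{s_i}$ for $s\in\{+,-,0\}^n$. Define
\[
T^0:=C,\qquad T^p:=\bigoplus_{s\text{ has }p-1\text{ zeros}}D^s\qquad(1\le p\le n+1).
\]
Write $s[i]$ for the result of replacing $s_i$ by $0$. The maps $\partial\colon T^{p+1}\to T^p$ are
\begin{align}
(\partial x)_s&:=\sum_{i:\,s_i\ne0}(-1)^{\#\{j>i\,:\,s_j=0\}}\,x_{s[i]}&&(p\ge1),\label{e:partial}\\
\partial x&:=\sum_{s\in\{\pm\}^n}s_1\cdots s_n\,x_s&&(p=0).\label{e:aug}
\end{align}
They commute with $\delta$. For \S\ref{s:tensor} and \S\ref{s:wedge} we obtain the bicomplexes ${}^\otimes T$ and ${}^\wedge T$ of \cite{Br}.

\begin{lemma}\label{l:exact}
The sequence $0\to T^{n+1}\to\dots\to T^1\to T^0\to0$ is exact.
\end{lemma}

\begin{proof}
Let $K^{(m)}$ be the sequence $T^{m+1}\to\dots\to T^1$ formed with the first $m$ pairs $D_i^\pm$ only. Thus $K^{(0)}$ is $C$, placed at $p=1$. Sorting by the value of $s_m$, an element of $K^{(m)}$ is a triple $(x_+,x_-,x_0)$ of elements of $K^{(m-1)}$ with components in $D_m^+$, $D_m^-$, $D_m^0$ respectively, and
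\[
\partial(x_+,x_-,x_0)=(\partial x_++x_0,\ \partial x_-+x_0,\ -\partial x_0).
\]
Hence $\partial^2=0$ by induction, and $r(x_+,x_-,x_0):=x_+-x_-$ is a chain map $K^{(m)}\to K^{(m-1)}$. It is onto, since $x=r(X_m^+x,X_m^-x,0)$. Its kernel is acyclic, since a $\partial$-cycle in it has the form $(y,y,-\partial y)=\partial(0,0,y)$. So the composite $K^{(n)}\to K^{(0)}$ is a quasi-isomorphism, and this composite is \eqref{e:aug}.
\end{proof}

Use $(-1)^{p-1}(\partial+\delta)$ on $T^p$ as the total differential, and filter by $p$. The spectral sequence has $E^1_{p,q}=H_q(T^p)$, and it converges to zero by Lemma \ref{l:exact}. As $0\le p\le n+1$, the last differential $d_{n+1}$ is an isomorphism. Composing its inverse with the edge maps gives
\[
R\colon H_m(C)\twoheadrightarrow E^{n+1}_{0,m}\xrightarrow{\ d_{n+1}^{-1}\ }E^{n+1}_{n+1,m-n}\hookrightarrow H_{m-n}(T^{n+1}).
\]
Concretely, a \emph{staircase} for a cycle $z\in C_m$ is a sequence $\theta^p\in T^p_{m-p+1}$, $1\le p\le n+1$, with
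\begin{equation}\label{e:stair}
\partial\theta^1=z,\qquad \partial\theta^{p+1}=\delta\theta^p\quad(1\le p\le n),\qquad\delta\theta^{n+1}=0 .
\end{equation}
These equations say that $\theta^1+\dots+\theta^{n+1}$ has total boundary $z$. By the definition of $d_{n+1}$, any staircase therefore satisfies $R[z]=[\theta^{n+1}]$.

\begin{definition}[\cite{Bei}, {\cite[\S5]{Br}}]
For the tensor complex, $H_0(T^{n+1})=\Itr/[\Itr,A]$, and
\[
\tres_*:=\tau\circ R\colon H_n(\g,\g)\to k .
\]
For the wedge complex, $H_1(T^{n+1})=\Itr/\delta(T_2^{n+1})$, and
\[
\res_*:=\tau\circ R\colon H_{n+1}(\g,k)\to k .
\]
The latter definition presupposes that, in the wedge complex,
\begin{equation}\label{e:T}
\tau\bigl(\delta(T^{n+1}_2)\bigr)=0 .
\end{equation}
\end{definition}

Condition \eqref{e:T} plays no role in Theorem \ref{t:main}. We return to it in \S\ref{s:app}.

The classes $\tres^*(\alpha)\in H^n(\g,\g^*)$ and $\res^*(\alpha)\in H^{n+1}(\g,k)$ are defined by applying the transposed construction, in the dual bicomplex, to $\alpha\tau$. Dualizing over a field is exact. So under $H^n(\g,\g^*)=H_n(\g,\g)^*$ and $H^{n+1}(\g,k)=H_{n+1}(\g,k)^*$ these classes are the functionals $\alpha\cdot\tres_*$ and $\alpha\cdot\res_*$. The class $\res^*(1)$ is the Tate extension class.

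\section{Concrete formalism}\label{s:concrete}

By (a), the operators $X_i^+$ and $X_i^-$ have the same commutator with $\delta$. Call it
\[
X_i^0:=\delta X_i^+-X_i^+\delta=\delta X_i^--X_i^-\delta .
\]

\begin{proposition}\label{p:key}
For every cycle $z\in C$, the elements
\[
\theta_s:=X_n^{s_n}\cdots X_1^{s_1}z,\qquad s\in\{+,-,0\}^n,
\]
are the components of a staircase. Hence $R[z]=[X_n^0\cdots X_1^0z]$.
\end{proposition}

\begin{proof}
By (b) and its two descriptions, $X_i^0$ takes values in $D_i^+\cap D_i^-=D_i^0$. By (c), it preserves all $D_j^\pm$. Thus $X_i^{s_i}$ lands in $D_i^{s_i}$ and the factors applied after it preserve this subcomplex, so $\theta_s\in D^s$.

The first equation of \eqref{e:stair} follows from (a):
\[
\sum_{s\in\{\pm\}^n}s_1\cdots s_n\,\theta_s=(X_n^+-X_n^-)\cdots(X_1^+-X_1^-)z=z .
\]
For the others, we have
\[
\delta X_i^\pm=X_i^\pm\delta+X_i^0,\qquad\delta X_i^0=-X_i^0\delta,
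\]
the latter because $\delta^2=0$. Use these rules to move $\delta$ to the right in $\delta\theta_s$, until it kills $z$. This gives
\[
\delta\theta_s=\sum_{i:\,s_i\ne0}(-1)^{\#\{j>i\,:\,s_j=0\}}\,\theta_{s[i]} .
\]
The right side is $(\partial\theta)_s$ by \eqref{e:partial}, and it is an empty sum for $s=(0,\dots,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:key} to the tensor complex. The second sum in \eqref{e:dt} does not change $f_0$, so it commutes with $X_i^+$. In the first sum, $[f,f_0P_i]-[f,f_0]P_i=f_0[f,P_i]$. Therefore
\[
X_i^0(f_0\otimes f_1\wedge\dots\wedge f_q)=\sum_{b=1}^q(-1)^{b-1}f_0[f_b,P_i]\otimes f_1\wedge\cdots\widehat{f_b}\cdots\wedge f_q .
\]
Removing the $n$ wedge factors in the order $\pi(1),\dots,\pi(n)$ produces the sign $\sgn(\pi)$, as in the Laplace expansion of a determinant. So
\[
X_n^0\cdots X_1^0(f_0\otimes f_1\wedge\dots\wedge f_n)=\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,f_0[f_{\pi(1)},P_1]\cdots[f_{\pi(n)},P_n],
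\]
and $\tres_*[z]=\Phi(z)$ for every cycle $z$. The left side does not involve the $P_i^\pm$. It vanishes on boundaries, so $\alpha\Phi$ is a cocycle, and its class is $\alpha\cdot\tres_*=\tres^*(\alpha)$.

It remains to compare the two expressions for $\Phi$. Since $[f,P_i^+]=-[f,P_i^-]$ lies in $I_i^+\cap I_i^-$, the product of the $n$ commutators lies in $\Itr$. Under $\tau$ we may thus move $f_0$ to the right end. Finally, $P_i^-=1-P_i^+$ gives, for all $f,g\in A$,
\[
\sum_{\gamma=\pm}\gamma\,P_i^{-\gamma}[f,P_i^\gamma g]
=(P_i^-fP_i^+-P_i^+fP_i^-)g-[P_i^-,P_i^+]gf=[f,P_i]\,g .
\]
Using this for $i=n,\dots,1$ yields the second expression.
\end{proof}

\begin{remark}[Signs]\label{r:sign}
The formula in \cite[Thm.~6]{Br} has the prefactor $-(-1)^{n(n-1)/2}$, while the one in \cite[Thm.~2]{Br} has none. The prefactor depends on the choice of total differential. If we use $-\partial-(-1)^p\delta$ on $T^p$, the chain with total boundary $z$ becomes $\sum_p\epsilon_p\theta^p$, where $\epsilon_1=-1$ and $\epsilon_{p+1}=(-1)^{p-1}\epsilon_p$. Then $\epsilon_{n+1}=-(-1)^{n(n-1)/2}$, and our proof gives \cite[Thm.~6]{Br} exactly as printed.

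Our own normalization is that of the recipe $d_{n+1}^{-1}=H\delta H\cdots\delta H$ in \cite[eq.~(6.1)]{Br}, because a contracting homotopy $H$ produces a solution of \eqref{e:stair}. With that recipe the prefactor should read $+1$. For example, for $n=1$ it gives $P^-[f_1,P^+f_0]-P^+[f_1,P^-f_0]=[f_1,P^+]f_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:wedge}]
By \eqref{e:dt} and \eqref{e:dw}, the map $f_0\otimes\omega\mapsto f_0\wedge\omega$ from the tensor complex to the wedge complex commutes with $\delta$. It respects the $D_i^\pm$, so it takes staircases to staircases, and it is the identity on $\Itr$. Hence (1) follows from Theorem \ref{t:main}. Part (2) is Proposition \ref{p:key} for the wedge complex, where $X_i^0=[\delta,Q_i]$. The assertion about matrix algebras is Lemma \ref{l:T} below.
\end{proof}

The factors in Theorem \ref{t:wedge}(2) are explicit. The operator $[\delta,Q_i]$ is given by the right side of \eqref{e:dw}, with $[f_a,f_b]$ replaced by $[f_aP_i,f_bP_i]-[f_a,f_b]P_i$ and every other factor $f_c$ replaced by $f_cP_i$. For $n=1$ we get $\tau([f_0,f_1]P_1-[f_0P_1,f_1P_1])$, the usual form of the cocycle of Tate's central extension.

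\section{Application to residues and multiloop Lie algebras}\label{s:app}

We recall the main example from \cite[\S1.1]{Br}. For an algebra $B$, let $E(B)$ consist of the $\Z\times\Z$ matrices over $B$ supported within a bounded distance of the diagonal. Let $I^+(B)$ and $I^-(B)$ be the ideals of matrices whose support is bounded below, respectively above. For a finite-dimensional space $V$ put $A=E^n(\End V)$, and define $I_i^\pm$ by replacing the $i$-th application of $E$ by $I^\pm$.

Elements of $A$ are matrices $(a_{\lambda\mu})_{\lambda,\mu\in\Z^n}$ over $\End V$, acting on $V[t_1^{\pm1},\dots,t_n^{\pm1}]$. The ideal $\Itr$ consists of the matrices of finite support, and $\tau(a)=\sum_\lambda\Tr a_{\lambda\lambda}$. For $V=k$, the Lie algebra of $A$ is the algebra $\mathfrak G$ of \cite{Br}.

\begin{lemma}\label{l:T}
These algebras satisfy \eqref{e:T}.
\end{lemma}

\begin{proof}
Define a linear map $w\mapsto F_w$ from $\bigwedge^2\g$ to functions on $\Z^n\times\Z^n$ by
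\[
F_{a\wedge b}(\lambda,\mu):=\Tr(a_{\lambda\mu}b_{\mu\lambda}-b_{\lambda\mu}a_{\mu\lambda}).
\]
Each $F_w$ is antisymmetric and zero on the diagonal. Membership in $I_i^\pm$ is a condition on the support, and the permitted supports are stable under subsets, finite unions and transposition. So $w\in I_i^\pm\wedge\g$ implies that $F_w$, viewed as a matrix with scalar entries, lies in $I_i^\pm$. For $w\in T_2^{n+1}$ it follows that $F_w$ has finite support. Hence $\tau(\delta w)=-\sum_{\lambda,\mu}F_w(\lambda,\mu)=0$.
\end{proof}

\begin{remark}
In \cite[\S5]{Br} the group $H_1({}^\wedge T^{n+1})$ is identified with $\Itr/[\Itr,A]$, which would make \eqref{e:T} automatic. In general it is only a quotient. Take $n=2$, the free algebra $A=k\langle a,b\rangle$, the ideals $I_1^+=(a)$, $I_2^+=(b)$, $I_1^-=I_2^-=A$, and let $\tau$ be the coefficient of the word $ab$. Then $\tau$ kills $[\Itr,A]$, which involves only words of length at least $3$. But $a\wedge b\in T_2^3$ and $\tau\delta(a\wedge b)=-1$.
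\end{remark}

\begin{corollary}
Let $f_a=Y_at^{c_a}$ for $0\le a\le n$, with $Y_a\in\End V$ and $c_a=(c_{a,1},\dots,c_{a,n})\in\Z^n$. Let $P_i$ be the projection onto the monomials $vt^\lambda$ with $\lambda_i\ge0$. Then
\[
\Phi(f_0\otimes f_1\wedge\dots\wedge f_n)=(-1)^n\sum_{\pi\in\mathfrak S_n}\sgn(\pi)\Tr(Y_0Y_{\pi(1)}\cdots Y_{\pi(n)})\prod_{i=1}^nc_{\pi(i),i}
\]
if $c_0+\dots+c_n=0$, and the left side is zero otherwise.
\end{corollary}

\begin{proof}
Let $\chi$ be the indicator function of $\Z_{\ge0}$. Then
\[
[f_a,P_i]\,vt^\lambda=\bigl(\chi(\lambda_i)-\chi(\lambda_i+c_{a,i})\bigr)\,Y_av\,t^{\lambda+c_a}.
\]
The summand of $\Phi$ indexed by $\pi$ shifts exponents by $\sum_ac_a$, so it has zero diagonal unless this sum vanishes. In that case its diagonal entry at $\lambda$ is
\[
Y_0Y_{\pi(1)}\cdots Y_{\pi(n)}\prod_i\bigl(\chi(m_i)-\chi(m_i+c_{\pi(i),i})\bigr),\qquad m_i=\lambda_i+\sum_{j>i}c_{\pi(j),i}.
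\]
Now sum over $\lambda$, using $\sum_{m\in\Z}(\chi(m)-\chi(m+c))=-c$.
\end{proof}

For $V=k$ and all $Y_a=1$, the sum over $\pi$ is $\det(c_{a,i})_{1\le a,i\le n}$. So $(-1)^n\Phi$ is the residue of $f_0\,\mathrm df_1\wedge\dots\wedge\mathrm df_n$, as in \cite[Thm.~4]{Br}. If $V$ is a centreless Lie algebra and the $Y_a$ are adjoint operators, the trace is the generalized Killing form, and Theorem \ref{t:wedge}(1) gives the multiloop formula of \cite[Thm.~3]{Br}.

\begin{thebibliography}{9}
\bibitem{ACK} E.~Arbarello, C.~De Concini and V.~G.~Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Theta functions---Bowdoin 1987, Proc. Sympos. Pure Math. \textbf{49}, Part 1, Amer. Math. Soc., 1989, 171--190.

\bibitem{Bei} A.~A.~Beilinson, \emph{Residues and ad\`eles}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), no.~1, 44--45.

\bibitem{BT} R.~Bott and L.~W.~Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics \textbf{82}, Springer, 1982.

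\bibitem{Br} O.~Braunling, \emph{Ad\`ele residue symbol and Tate's central extension for multiloop Lie algebras}, Algebra Number Theory \textbf{8} (2014), 19--52; arXiv:1206.2025.

\bibitem{Br2} O.~Braunling, \emph{On the local residue symbol in the style of Tate and Beilinson}, New York J. Math. \textbf{24} (2018), 458--513; arXiv:1403.8142.

\bibitem{BW} O.~Braunling and J.~Wolfson, \emph{Hochschild coniveau spectral sequence and the Beilinson residue}, Pacific J. Math. \textbf{300} (2019), 257--329; arXiv:1607.07756.

\bibitem{Tate} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.
\end{thebibliography}

\end{document}
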